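\documentclass[reqno,letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\GL}{\mathbb{GL}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ex}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Wick's Formula and the Large-$N$ Limit\\ of Brownian Motion on $\mathbb{GL}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

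\begin{abstract}
We give a short proof of Kemp's theorem that the Brownian motions $(B^N_{r,s}(t))_{t\ge0}$ on $\GL_N$ converge, as noncommutative processes, to the free multiplicative Brownian motions $(b_{r,s}(t))_{t\ge0}$. Both processes are approximated by products built from the increments of the driving noise. A mixed moment of these products is a finite Wick sum whose non-crossing part is the corresponding free moment, and one elementary inequality bounds the sum independently of the step size. The argument treats any number of times at once, and gives an explicit error bound of order $1/N^2$ valid for every $N$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\M_N$ is the algebra of complex $N\times N$ matrices, $\tr=\frac1N\Tr$ is its normalized trace, and $\GL_N$ is its group of units, a Lie group with Lie algebra $\M_N$. Every matrix can be written in exactly one way as $iH+K$ with $H,K$ Hermitian. Weighting the two parts separately gives the family of metrics studied by Kemp in \cite{Kemp}.

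\begin{definition}\label{d.B}
For $r,s>0$, equip $\M_N$ with the real inner product
\begin{equation}\label{e.metric}
\langle iH_1+K_1,\,iH_2+K_2\rangle^N_{r,s}=\frac Nr\Tr(H_1H_2)+\frac Ns\Tr(K_1K_2),
\end{equation}
and let $W^N_{r,s}(t)$ be the standard Brownian motion in this Euclidean space. Left translation extends (\ref{e.metric}) to a Riemannian metric on $\GL_N$. The {\bf Brownian motion} $B^N_{r,s}(t)$ on $\GL_N$ is the diffusion issued from $I_N$ whose generator is half the Laplace--Beltrami operator of this metric.
\end{definition}

We always realize $B^N_{r,s}$ as the solution of the stochastic differential equation (\ref{e.mSDE}) driven by $W^N_{r,s}$. The limit process solves the same equation with free noise.

\begin{definition}\label{d.b}
Let $x(t),y(t)$ be freely independent semicircular Brownian motions in a tracial $W^\ast$-probability space $(\A,\tau)$, and put $w_{r,s}=i\sqrt r\,x+\sqrt s\,y$. The {\bf free multiplicative Brownian motion} $b_{r,s}(t)\in\A$ is the continuous adapted solution of
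\begin{equation}\label{e.fSDE}
db_{r,s}(t)=b_{r,s}(t)\,dw_{r,s}(t)+\tfrac12(s-r)\,b_{r,s}(t)\,dt,\qquad b_{r,s}(0)=1.
\end{equation}
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{Kemp}. We obtain it in the following quantitative form, in which $t\wedge t'=\min\{t,t'\}$.

\begin{theorem}\label{t.main}
Let $r,s>0$, $t_1,\ldots,t_n\ge0$, and $\ex_1,\ldots,\ex_n\in\{1,\ast\}$. For every $N\ge1$,
\begin{multline}\label{e.main}
\left|\E\tr\!\left(B^N_{r,s}(t_1)^{\ex_1}\cdots B^N_{r,s}(t_n)^{\ex_n}\right)-\tau\!\left(b_{r,s}(t_1)^{\ex_1}\cdots b_{r,s}(t_n)^{\ex_n}\right)\right|\\
\le\frac1{N^2}\exp\bigg(\frac{s-r}2\sum_{j}t_j+(r+s)\sum_{j<k}t_j\wedge t_k\bigg).
\end{multline}
In particular, $(B^N_{r,s}(t))_{t\ge0}$ tends to $(b_{r,s}(t))_{t\ge0}$ in noncommutative distribution as $N\to\infty$.
\end{theorem}

Biane \cite{Biane} proved convergence in the unitary case $(r,s)=(1,0)$ and conjectured it for $r=s=\frac12$. C\'ebron \cite[Theorem 4.6]{Cebron} proved the conjecture at a single time. Independently, Kemp \cite{Kemp} proved convergence of the process for all $r,s>0$. Banna, Capitaine, and C\'ebron \cite[Appendix]{BCC} extended these arguments to a three-parameter family, on the way to strong convergence.

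The proofs in \cite{Cebron,Kemp} compute the action of the Laplacian on an algebra of trace polynomials; see also \cite{DHK}. In \cite{Kemp} this yields a covariance estimate, which is used to compare the matrix and free It\^o formulas at a single time by induction on the length of a word. The passage to several times is a separate argument. It requires the invertibility of both processes, the independence or freeness of their multiplicative increments, and an asymptotic freeness theorem for unitarily invariant matrices \cite{MSS}.

The proof below has none of these steps. Its only tools are the It\^o isometry and Wick's formula. Since both take the same form for matrices and for free variables, we regard the free setting as the case $N=\infty$.

\begin{notation}\label{n.main}
Fix $r,s$ and put $\rho=r+s$. For finite $N$, let $\A_N$ be the $\ast$-algebra of random $N\times N$ matrices whose entries have finite moments of all orders, and let $(\tau_N,W^N,B^N)=(\E\tr,W^N_{r,s},B^N_{r,s})$. Let $(\A_\infty,\tau_\infty,W^\infty,B^\infty)=(\A,\tau,w_{r,s},b_{r,s})$. For $N\le\infty$ and an integer $m\ge1$, write $D_k=W^N(\frac km)-W^N(\frac{k-1}m)$, and set
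\begin{equation}\label{e.A}
A^N(t)=e^{\frac12(r-s)t}B^N(t),\qquad A^N_m(t)=(1+D_1)(1+D_2)\cdots(1+D_{\lfloor mt\rfloor}).
\end{equation}
Empty products equal $1$. Given $\bt=(t_1,\ldots,t_n)$ and $\ex=(\ex_1,\ldots,\ex_n)$, the corresponding {\bf word} in a process $Z$ is
\[ Z[\bt,\ex]=Z(t_1)^{\ex_1}\cdots Z(t_n)^{\ex_n}. \]
\end{notation}

Theorem \ref{t.main} follows from two propositions. The first compares finite $N$ with $N=\infty$ for the products $A_m^N$, with a constant that does not depend on $m$.

\begin{proposition}\label{p.moments}
Let $C(\bt)=\exp\big(\rho\sum_{j<k}t_j\wedge t_k\big)$. For all $m\ge1$ and $N\le\infty$,
\begin{align}
\label{e.bound}\left|\tau_N(A^N_m[\bt,\ex])\right|&\le C(\bt),\\
\label{e.compare}\left|\tau_N(A^N_m[\bt,\ex])-\tau_\infty(A^\infty_m[\bt,\ex])\right|&\le C(\bt)/N^2.
\end{align}
\end{proposition}

The second removes the discretization, with $N$ held fixed.

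\begin{proposition}\label{p.limit}
For each $N\le\infty$, we have $\tau_N(A^N_m[\bt,\ex])\to\tau_N(A^N[\bt,\ex])$ as $m\to\infty$.
\end{proposition}

\noindent Proposition \ref{p.moments} is proved in Section \ref{s.moments}; Proposition \ref{p.limit} and Theorem \ref{t.main} are proved in Section \ref{s.convergence}.

\begin{remark}
The approximation of a matrix Brownian motion by products such as (\ref{e.A}) is the Euler scheme, and is classical; see Berger \cite{Berger}. Driver et al.\ \cite{Lima} prove its convergence in $L^p$ for fixed $N$, and in operator norm in the free circular case. Wei and Yin \cite{WY} use Euler schemes to find large-$N$ limits of Hermitian diffusions.

The closest work on $\GL_N$ is that of Brailovskaya, Cook, Kemp, and Parraud \cite[Section 4]{BCKP}. They prove $L^p$ convergence of such products uniformly in $N$, along with its free analogue, and apply a $1/N^2$ expansion to them in order to study small times. Their approximation theorem, combined with Voiculescu's theorem \cite{Voiculescu}, would also give the convergence in Theorem \ref{t.main}, by an exchange of limits. Here the uniformity in $m$ of (\ref{e.compare}) makes such an approximation theorem unnecessary.

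For compact groups, absolutely convergent topological expansions of Brownian moments were found by L\'evy \cite{Levy} using Schur--Weyl duality, and by Park, Pfeffer, Sheffield, and Yu \cite{PPSY} using Wick's formula. Formula (\ref{e.expansion}) below is a discrete relative of theirs. What we add is the observation that the crude bound (\ref{e.key}) and the $L^2$ identity (\ref{e.L2}) suffice to prove the whole theorem, including the identification of the limit with the solution of (\ref{e.fSDE}).
\end{remark}

\section{Background}

Everything in this section is standard. We include the short verifications in order to fix normalizations and to show exactly what is used.

\subsection{Matrix and Free Stochastic Integrals}

A $\mathrm{GUE}_N$ Brownian motion is a standard Brownian motion $X$ in the space of Hermitian matrices with inner product $N\Tr(HK)$. Its entries are centered and jointly Gaussian, with
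\begin{equation}\label{e.GUE}
\E\left[X(t)_{ab}X(t')_{cd}\right]=\frac{t\wedge t'}N\,\delta_{ad}\delta_{bc}.
\end{equation}
By (\ref{e.metric}), $W^N=i\sqrt r\,X+\sqrt s\,Y$ for two independent such processes $X,Y$. The Brownian motion of Definition \ref{d.B} is the solution of the Stratonovich equation $dB^N=B^N\circ dW^N$; see \cite[p.\ 116]{McKean}. Since $\E[W^N(1)^2]=(s-r)I_N$, the It\^o form of this equation is
\begin{equation}\label{e.mSDE}
dB^N(t)=B^N(t)\,dW^N(t)+\tfrac12(s-r)B^N(t)\,dt,\qquad B^N(0)=I_N.
\end{equation}
The coefficients are linear, so the solution is $L^2$-continuous and has finite moments of all orders \cite[Sections 5.2--5.3]{KS}. Thus $B^N(t)\in\A_N$; we assume no uniformity in $N$. For the free It\^o integral in (\ref{e.fSDE}), see \cite{BS}.

Now let $N\le\infty$. For a deterministic scalar $C^1$ function $f$, summation by parts in the Riemann sums gives $d(fB^N)=f'B^N\,dt+f\,dB^N$. Hence the factor in (\ref{e.A}) cancels the drift in (\ref{e.fSDE}) and (\ref{e.mSDE}), leaving
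\begin{equation}\label{e.SDEA}
A^N(t)=1+\int_0^tA^N(u)\,dW^N(u).
\end{equation}

The functional $\tau_N$ is a tracial state on $\A_N$. Write $\langle U,V\rangle=\tau_N(V^\ast U)$ and $\|U\|_2=\langle U,U\rangle^{1/2}$, so that $\|U^\ast\|_2=\|U\|_2$.

\begin{lemma}[It\^o isometry]\label{l.Ito}
Let $N\le\infty$, and let $U,V$ be adapted, piecewise $L^2$-continuous processes. Then
\[
\Big\langle\int_0^tU\,dW^N,\,1\Big\rangle=0,\qquad
\Big\langle\int_0^tU\,dW^N,\int_0^tV\,dW^N\Big\rangle=\rho\int_0^t\langle U(u),V(u)\rangle\,du.
\]
\end{lemma}

\begin{proof}
Let $D=W^N(u+h)-W^N(u)$, and let $Z\in\A_N$ be measurable at time $u$. By independence, or freeness if $N=\infty$, we have $\tau_N(ZD)=\tau_N(ZD^\ast)=0$ and $\tau_N(ZDD^\ast)=\rho h\,\tau_N(Z)$. Together with traciality, this gives both identities for step processes. The general integral is an $L^2$ limit of integrals of step processes.
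\end{proof}

\subsection{Wick's Formula}

Fix $m$, and consider a list $G_1,\ldots,G_L$ in which $G_p=D_{k_p}^{\eta_p}$ for some $k_p\ge1$ and $\eta_p\in\{1,\ast\}$. The covariances
\begin{equation}\label{e.cov}
c_{pq}=\tau_N(G_pG_q)=
\begin{cases}
0&\text{if }k_p\ne k_q,\\
(s-r)/m&\text{if }k_p=k_q\text{ and }\eta_p=\eta_q,\\
(s+r)/m&\text{if }k_p=k_q\text{ and }\eta_p\ne\eta_q
\end{cases}
\end{equation}
are the same for all $N\le\infty$. For a set $\pi$ of two-element subsets of $\{1,\ldots,L\}$, put $c_\pi=\prod_{\{p,q\}\in\pi}c_{pq}$. We call $\pi$ a {\em pairing} if these subsets partition $\{1,\ldots,L\}$. Two pairs $\{p,q\}$ and $\{p',q'\}$ {\em cross} if $p<p'<q<q'$.

The following is the genus expansion; cf.\ \cite[Lecture 22]{NS}.

\begin{lemma}\label{l.Wick}
There are integers $g(\pi)\ge0$, depending only on the pairing $\pi$, such that for all $N\le\infty$
\begin{equation}\label{e.Wick}
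\tau_N(G_1\cdots G_L)=\sum_{\text{pairings }\pi}N^{-2g(\pi)}c_\pi.
\end{equation}
Here $\infty^{-2g}$ means $1$ if $g=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
For $L=0$, take $g(\varnothing)=0$. Let $L\ge1$ and $N<\infty$. Let $\gamma$ be the cycle $(1\,2\,\cdots\,L)$, and view a pairing as a product of disjoint transpositions. By (\ref{e.GUE}), $\E[(G_p)_{ab}(G_q)_{cd}]=\frac1Nc_{pq}\delta_{ad}\delta_{bc}$. The mean of a product of centered jointly Gaussian variables is the sum, over pairings, of the products of the paired second moments. Apply this to
\[ \tr(G_1\cdots G_L)=\frac1N\sum_{i_1,\ldots,i_L}\prod_{p=1}^L(G_p)_{i_pi_{\gamma(p)}}. \]
A pairing $\pi$ forces $i_p=i_{\gamma\pi(p)}$ for all $p$, and so contributes $N^{\#(\gamma\pi)-1-L/2}c_\pi$, where $\#$ counts cycles. Multiply $\gamma$ by the $L/2$ transpositions of $\pi$ one at a time, in any order. Each step splits a cycle or merges two. If $g(\pi)$ is the number of merges, then $\#(\gamma\pi)=1+L/2-2g(\pi)$. Thus $g(\pi)$ does not depend on the order, and (\ref{e.Wick}) holds.

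For $N=\infty$, the $G_p$ are linear combinations of freely independent centered semicircular elements. The free Wick formula \cite[Lecture 8]{NS} states that $\tau(G_1\cdots G_L)$ is then the sum of $c_\pi$ over the pairings without crossings. These are exactly the pairings with $g(\pi)=0$. Indeed, for $p<q$ the transposition $(p\,q)$ splits $\gamma$ into the arc $(p+1\,\cdots\,q)$ and the complementary arc, each in its inherited cyclic order. A pair crossing $\{p,q\}$, if taken next, merges them. If there are no crossings, every remaining pair lies within one arc, and the argument repeats there without any merge.
\end{proof}

\section{Moment Calculations}\label{s.moments}

A word in $A^N_m$ is a product of factors $1+G_p$, so Wick's formula applies to it directly.

\begin{proof}[Proof of Proposition \ref{p.moments}]
Writing out each of the $n$ letters $A^N_m(t_j)^{\ex_j}$, we have
\[ A^N_m[\bt,\ex]=(1+G_1)\cdots(1+G_L). \]
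The list $G_1,\ldots,G_L$ consists of $n$ blocks. The $j$th block is $D_1,\ldots,D_{\lfloor mt_j\rfloor}$ if $\ex_j=1$, and $D_{\lfloor mt_j\rfloor}^\ast,\ldots,D_1^\ast$ if $\ex_j=\ast$. Expand the product as a sum over sublists, and apply Lemma \ref{l.Wick} to each one. This gives
\begin{equation}\label{e.expansion}
\tau_N(A^N_m[\bt,\ex])=\sum_\pi N^{-2g(\pi)}c_\pi,\qquad N\le\infty,
\end{equation}
where $\pi$ now runs over the pairings of all subsets of $\{1,\ldots,L\}$. Neither $g(\pi)$ nor $c_\pi$ depends on $N$.

Each such $\pi$ is a set of disjoint pairs. Dropping the requirement of disjointness, we find
\begin{equation}\label{e.key}
\sum_\pi|c_\pi|\le\prod_{p<q}(1+|c_{pq}|)\le\exp\Big(\sum_{p<q}|c_{pq}|\Big)\le C(\bt).
\end{equation}
The last inequality comes from (\ref{e.cov}). Two positions in the same block carry different increments, so $c_{pq}=0$. Two distinct blocks $j,k$ share $\lfloor m(t_j\wedge t_k)\rfloor$ increments, and each of these gives one pair, with $|c_{pq}|\le\rho/m$.

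The weight $N^{-2g(\pi)}$ lies in $[0,1]$, and differs from its value at $N=\infty$ by at most $1/N^2$. Therefore (\ref{e.expansion}) and (\ref{e.key}) give both (\ref{e.bound}) and (\ref{e.compare}).
\end{proof}

\section{Convergence of the Brownian Motions}\label{s.convergence}

\subsection{Convergence for a Fixed $N$}

In this subsection $N\le\infty$ is fixed, and we omit it from the superscripts. The $L^2$ error of the approximation can be computed exactly.

\begin{lemma}\label{l.L2}
For all $t\ge0$ and $m\ge1$,
\begin{equation}\label{e.L2}
\|A(t)-A_m(t)\|_2^2=e^{\rho t}-(1+\rho/m)^{\lfloor mt\rfloor}.
\end{equation}
In particular, $\|A(t)-A_m(t)\|_2\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $P_k=A_m(k/m)$, so that $P_0=1$ and
\[ P_k=P_{k-1}+\int_{(k-1)/m}^{k/m}P_{k-1}\,dW. \]
Applying Lemma \ref{l.Ito} to this equation and (\ref{e.SDEA}) gives
\begin{align*}
\|A(t)\|_2^2&=1+\rho\int_0^t\|A(u)\|_2^2\,du,\\
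\|P_k\|_2^2&=(1+\rho/m)\|P_{k-1}\|_2^2,\\
\langle A(t),P_k\rangle&=\langle A(t),P_{k-1}\rangle+\rho\int_{(k-1)/m}^{k/m}\langle A(u),P_{k-1}\rangle\,du\qquad(t\ge k/m).
\end{align*}
The first two lines yield $\|A(t)\|_2^2=e^{\rho t}$ and $\|P_k\|_2^2=(1+\rho/m)^k$. Since $\langle A(t),1\rangle=1$, the third shows by induction on $k$ that $\langle A(t),P_k\rangle=(1+\rho/m)^k$ for all $t\ge k/m$. Now expand $\|A(t)-P_k\|_2^2$ with $k=\lfloor mt\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.limit}]
Replacing one letter at a time, we have $A[\bt,\ex]-A_m[\bt,\ex]=\sum_{j=1}^nU_jR_jV_j$, where
\[
U_j=\prod_{k<j}A(t_k)^{\ex_k},\qquad R_j=\big(A(t_j)-A_m(t_j)\big)^{\ex_j},\qquad V_j=\prod_{k>j}A_m(t_k)^{\ex_k},
\]
with the products taken in increasing order of $k$. By traciality and two applications of the Cauchy--Schwarz inequality,
\[
|\tau_N(U_jR_jV_j)|^2\le\|R_j\|_2^2\;\tau_N(V_j^\ast V_jU_jU_j^\ast)\le\|R_j\|_2^2\;\|V_j^\ast V_j\|_2\;\|U_jU_j^\ast\|_2.
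\]
The first factor on the right tends to $0$ by Lemma \ref{l.L2}. The second is bounded in $m$ by (\ref{e.bound}), because $V_j^\ast V_jV_j^\ast V_j$ is a word in $A_m$ at fixed times. The third does not depend on $m$, and is finite because $U_j\in\A_N$.
\end{proof}

\subsection{Convergence of the Process}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a finite $N$ and let $m\to\infty$ in (\ref{e.compare}). Proposition \ref{p.limit}, applied at $N$ and at $\infty$, gives
\[ \left|\tau_N(A^N[\bt,\ex])-\tau_\infty(A^\infty[\bt,\ex])\right|\le C(\bt)/N^2. \]
By (\ref{e.A}), multiplying both sides by $\exp\big(\frac12(s-r)\sum_jt_j\big)$ gives (\ref{e.main}).
\end{proof}

\begin{remark}
The order $1/N^2$ cannot be improved in general. For the word $A^N_m(t)^2$, a nonzero term of (\ref{e.expansion}) selects $k$ increments and pairs the two occurrences of each; such a pairing has $g=\lfloor k/2\rfloor$. Putting $z=(s-r)t$ and letting $m\to\infty$, we obtain
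\[
\E\tr\big(B^N_{r,s}(t)^2\big)=e^z\sum_{k\ge0}\frac{z^k}{k!}N^{-2\lfloor k/2\rfloor}=e^z\Big(\cosh\frac zN+N\sinh\frac zN\Big),
\]
whereas $\tau(b_{r,s}(t)^2)=e^z(1+z)$. The latter value agrees with the one computed in \cite{Kemp}.
\end{remark}

\begin{remark}
The proof applies unchanged to the noises $\alpha X+\beta Y$ and $\alpha x+\beta y$ for any $\alpha,\beta\in\C$, with $s-r$ replaced by $\zeta=\alpha^2+\beta^2$ in the drift and with $\rho=|\alpha|^2+|\beta|^2$. The nonzero covariances in (\ref{e.cov}) become $\zeta/m$, $\bar\zeta/m$, and $\rho/m$, all of modulus at most $\rho/m$. Hence (\ref{e.main}) holds with $\mathrm{Re}\,\zeta$ and $\rho$ in place of $s-r$ and $r+s$. This covers the unitary Brownian motion of \cite{Biane} and the three-parameter family considered in \cite{BCC}.
\end{remark}

\end{document}
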